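\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\ls}{\lesssim}
\newcommand{\pe}{\preceq}

\begin{document}
\title{A short proof of uniform regularity and of the vanishing dissipation limit for the full compressible Navier--Stokes system in 3-D bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
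\maketitle

\begin{abstract}
We give a short proof of Y.~Wang's uniform regularity theorem for the full compressible Navier--Stokes system with Navier-slip type boundary conditions, in which the viscosity $\ep$ and the heat conductivity $\ka$ may vanish at different orders. One Green formula handles the boundary terms of all the uniform energy estimates. The Lipschitz bounds come from the maximum principle, with no use of fundamental solutions. The same argument bounds $\sqrt\ka\,\nabla^2\theta$ in $L^\infty$. This improves the rate of convergence to the Euler solution, in the squared $H^1$ norm, from $\ep^{1/2}+\ka^{1/3}$ to $\ep^{1/2}+\ka^{1/2}$.

\medskip\noindent AMS: 35Q35, 35B65, 76N10
\end{abstract}

\section{Introduction and Main Results}

Let $\Omega\subset\mathbb R^3$ be a bounded domain. The density, velocity and temperature $U=(\rho,u,\theta)$ of a viscous, heat conducting ideal gas with unit specific heat satisfy
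\begin{equation}\label{NS}
\begin{cases}
D_t\rho+\rho\dv u=0,\\
\rho D_tu+\nabla p=\ep Lu,\\
\rho D_t\theta+p\dv u=\ka\Delta\theta+\ep Q.
\end{cases}
\end{equation}
Here $D_t=\p_t+u\cdot\nabla$, $p=R\rho\theta$, $Su=\frac12(\nabla u+\nabla u^T)$, and
\[
\Sigma=2\mu Su+\lambda(\dv u)I,\qquad Lu=\dv\Sigma,\qquad Q=\Sigma:\nabla u,\qquad \mu>0,\quad 2\mu+3\lambda>0 .
\]
Given a symmetric matrix field $A$ and a constant $\nu$, the boundary conditions are
\begin{equation}\label{BC}
u\cdot n=0,\qquad ((Su)n)_\tau=(Au)_\tau,\qquad \p_n\theta=\nu\theta\qquad\text{on }\p\Omega,
\end{equation}
where $n$ is the outer normal and $\tau$ marks the tangential part. Setting $\ep=\ka=0$ and keeping only $u\cdot n=0$ gives the Euler system.

Slip conditions produce boundary layers of amplitude and width $\sqrt\ep$ \cite{IS}, so only one normal derivative can be expected to stay bounded as $\ep\to0$. For incompressible flows, Masmoudi and Rousset \cite{MR} proved uniform bounds in $W^{1,\infty}$ and in the conormal spaces used for characteristic hyperbolic problems \cite{Gu}. Xiao and Xin \cite{XX} deduced convergence rates in $H^1$, and Ayd\i n and Kukavica \cite{AK} lowered the regularity needed in a half-space. Isentropic flows were treated by Paddick \cite{Pa} and by Wang, Xin and Yong \cite{WXY}. The result for \eqref{NS} is due to Y.~Wang \cite{W}, whose paper is the closest to this one. Masmoudi, Rousset and Sun \cite{MRS} and Sun \cite{Su} later obtained bounds uniform in the Mach number. Those of \cite{Su} concern the full system, but for $m\ge7$ derivatives and under a more restrictive relation between $\ep$ and $\ka$. Our aim is a simpler proof of the results of \cite{W}.

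Let $\Omega$ be of class $C^{m+2}$. Fix $\varphi\in C^{m+2}(\overline\Omega)$, positive in $\Omega$ and equal to the distance to $\p\Omega$ near $\p\Omega$. Put $N=-\nabla\varphi$, $\p_N=N\cdot\nabla$, $\Pi=I-N\otimes N$, and
\[
Z_0=\p_t,\qquad (Z_1,Z_2,Z_3)=\nabla_\tau=\Pi\nabla,\qquad Z_4=\varphi\p_N,\qquad Z_x=(Z_1,\dots,Z_4).
\]
For words $Z^\alpha$ of length $|\alpha|$ in $Z_0,\dots,Z_4$ define, at a fixed time,
\[
\|f\|_k=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^2},\qquad
\|f\|_{k,*}=\sum_{|\alpha|\le k,\ Z^\alpha\ne\p_t^k}\|Z^\alpha f\|_{L^2},\qquad
\|f\|_{k,\infty}=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^\infty}.
\]
The fields $Z_x$ generate all fields tangent to $\p\Omega$, so these norms are equivalent to the ones defined by charts in \cite{W}. The norm used there is equivalent to
\begin{equation}\label{X}
\begin{aligned}
\|U\|_{X}={}&\|U\|_m+\|\nabla u\|_{m-1}+\|\nabla(\rho,\theta)\|_{m-1,*}+\sqrt\ep\|\nabla\rho\|_{m-1}+\|\nabla U\|_{1,\infty}+\sqrt\ep\|\nabla p\|_{2,\infty}\\
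&+\sqrt\ep\|\nabla\p_t^{m-2}\dv u\|_{L^2}+\sqrt\ka\|\Delta\p_t^{m-2}\theta\|_{L^2}+\sqrt\ep\|\nabla^2u\|_{L^\infty}.
\end{aligned}
\end{equation}
Time derivatives of initial data are computed from \eqref{NS}. We call $U_0$ \emph{regular} if $U_0\in H^{3m}$ and $\p_t^j(u,\theta)|_{t=0}$ satisfies \eqref{BC} for $j\le m-1$. The space $X^{\ep,m}_{NS}$ is the closure of the regular data, each quantity in \eqref{X} converging in its norm. As in \cite{W}, the conductivity is bounded and not too small:
\begin{equation}\label{ka}
0<\ep\le1,\qquad \ep^4\le C_*\ka,\qquad \ka\le C_* .
\end{equation}

\begin{theorem}[Uniform Regularity]\label{T1}
Let $m\ge6$, $\Omega\in C^{m+2}$, $A\in C^{m+1}(\p\Omega)$, and assume \eqref{ka}. Let $U_0\in X^{\ep,m}_{NS}$ satisfy $\|U_0\|_X\le M_0$ and $C_0^{-1}\le\rho_0,\theta_0\le C_0$. There are $T_0,C_1>0$, independent of $\ep$ and $\ka$, such that \eqref{NS}--\eqref{BC} has a unique solution on $[0,T_0]$ with data $U_0$ satisfying $(2C_0)^{-1}\le\rho,\theta\le2C_0$ and
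\begin{equation}\label{main}
\begin{aligned}
\operatorname*{ess\,sup}_{[0,T_0]}\|U\|_X^2+\int_0^{T_0}\Big(&\|\nabla(\rho,\theta)\|_{m-1}^2+\|\nabla p\|_{2,\infty}^2+\ep\|\nabla u\|_m^2+\ka\|\nabla\theta\|_m^2\\
&+\ep\|\nabla^2u\|_{m-1,*}^2+\ka\|\Delta\theta\|_{m-1,*}^2+\ep^2\|\nabla^2u\|_{m-1}^2\\
&+\ka^2\|\Delta\theta\|_{m-1}^2+\ka^2\|\nabla\Delta\theta\|_{m-2}^2\Big)dt\le C_1 .
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{extra}
\|(\nabla\dv u,\ \sqrt\ep\,\nabla^2u,\ \sqrt\ka\,\nabla^2\theta)\|_{L^\infty(\Omega\times(0,T_0))}\le C_1 .
\end{equation}
\end{theorem}

Several ingredients of the proof are borrowed. The modified vorticity $\eta$ below comes from \cite{MR,WXY}, and the damped transport equation for $\p_N\rho$ goes back to Matsumura and Nishida \cite{MN}. From \cite{W} we take the multipliers of Lemmas \ref{Lcon} and \ref{Lac}, the cancellation in Lemma \ref{Ltime}, and the idea of estimating $\p_Np$ pointwise by means of \eqref{ka} and then treating $D_t\p_Np$ as a source for $\p_N\theta$. The simplification has four sources.
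\begin{enumerate}
\item The bound for $\|\nabla(u,\theta)\|_{1,\infty}$ is obtained in \cite{W}, following \cite{MR,WXY}, by freezing coefficients in geodesic coordinates and using a fundamental solution. The obstacle to the maximum principle (used in \cite{Pa}, for example) is the commutator $\ep[Z,\Delta]$. But its second normal derivative equals a material derivative by the equation, and $D_t$ is conormal. What is left is absorbed by Bernstein's classical argument (Lemma \ref{Lmax}).
\item Weighted bounds for second and third derivatives, including $\sqrt\ep\,\nabla^2u\in L^\infty$, are read off from the equations and interpolated (Lemma \ref{Lalg}). No heat kernel is needed. These bounds make the error terms subquadratic in the dissipation, so the energy estimates need no induction on the order and no small parameter other than the time.
\item One Green formula (Lemma \ref{Lgreen}) covers the slip, Robin and Dirichlet conditions.
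\item Two ``bad'' normal derivatives are never multiplied without a factor $\ep$. Hence Leibniz's rule at a fixed time replaces the space-time Gagliardo--Nirenberg inequality. One term needs a mixed norm estimate of the kind used in \cite{AK}.
\end{enumerate}

\begin{theorem}[Vanishing Dissipation Limit]\label{T2}
In Theorem \ref{T1}, let also $U_0\in H^3$. Let $\bar U\in\bigcap_{k\le3}C^k([0,T_1];H^{3-k})$, with $\bar\rho,\bar\theta>0$ on $\overline\Omega\times[0,T_1]$, be the Euler solution with data $U_0$. Put $\sigma=\max\{\ep,\ka\}$. For $t\le\min\{T_0,T_1\}$ and $k=0,1$,
\begin{equation}\label{rate}
\|(U-\bar U)(t)\|_{H^k}^2+\int_0^t\big(\ep\|u-\bar u\|_{H^{k+1}}^2+\ka\|\theta-\bar\theta\|_{H^{k+1}}^2\big)ds\le C\sigma^{\frac32-k},
\end{equation}
and $\|(U-\bar U)(t)\|_{L^\infty}\le C\sigma^{3/10}$, with $C$ independent of $\ep$ and $\ka$.
\end{theorem}

\begin{remark}
For $k=1$ the bound in \cite{W} is $C\max\{\ep^{1/2},\ka^{1/3}\}$, and the exponent $\frac12$ for $\ka$ is left open there. It follows here from the last entry in \eqref{extra}.
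\end{remark}

Section 2 contains the calculus we need and Section 3 the a priori estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\medskip\noindent{\bf Notations.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, and $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. Repeated indices are summed. We set $\delta=\dv u$, $\omega=\curl u$ and $b=2\mu+\lambda>0$, so that $Lu=b\nabla\delta-\mu\curl\omega$. We extend $A$ to $C^{m+1}(\overline\Omega)$. The letter $P$ denotes polynomials with nonnegative coefficients. Except in Lemma \ref{Lloc}, these and the constants in $\ls$ are independent of $\ep$ and $\ka$.

\section{Preliminaries}

We have $\nabla=\nabla_\tau+N\p_N$. The commutator $[Z_i,Z_j]$ is a combination of the fields $Z_x$ with $C^m$ coefficients. The commutator $[Z^\alpha,\nabla]f$ is a combination of $Z^\beta\nabla f$ with $|\beta|<|\alpha|$, with coefficients in $C^{m+1-|\alpha|}$. If $f=0$ on $\p\Omega$, then $Z^\alpha f=0$ on $\p\Omega$. We write $f\in\langle g_1,g_2,\dots\rangle$ if $f$ is a linear combination of components of the $g_i$ with fixed $C^m(\overline\Omega)$ coefficients.

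\begin{lemma}
For any vector field $u$ and function $f$,
\begin{gather}
N\cdot\omega\in\langle Z_xu\rangle,\quad N_j\nabla u_j\in\langle\delta,Z_xu\rangle,\quad \omega\in\langle N\times\omega,Z_xu\rangle,\quad\nabla u\in\langle\delta,N\times\omega,Z_xu\rangle,\label{first}\\
\nabla^2f\in\langle\Delta f,Z_x\nabla f\rangle,\qquad\nabla^2u\in\langle Lu,Z_x\nabla u\rangle.\label{second}
\end{gather}
\end{lemma}
\begin{proof}
Away from $\p\Omega$ every derivative is conormal, so we may assume $|N|=1$. Then \eqref{first} follows from $\delta=\nabla_\tau\cdot u+N\cdot\p_Nu$ and $\omega=\nabla_\tau\times u+N\times\p_Nu$. Let $f_{NN}=N_kN_l\p_k\p_lf$. Modulo $\langle Z_x\nabla f\rangle$ we have $\p_i\p_jf=N_iN_jf_{NN}$. In the same sense $\Delta f=f_{NN}$ and $Lu=(\mu\Pi+bN\otimes N)u_{NN}$, and the last matrix is invertible.
\end{proof}

\begin{proposition}
For $|\alpha|\le k$ and $l\in\{0,1\}$,
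\begin{equation}\label{leib}
\|[Z^\alpha,f]g\|\ls\|f\|_{k-1-l,\infty}\|g\|_{k-1}+\|f\|_k\|g\|_{l,\infty}.
\end{equation}
For $k\le m-2$,
\begin{equation}\label{sob}
\|f\|_{k,\infty}^2\ls\|f\|_{k+2,*}\big(\|f\|_{k+2,*}+\|\nabla f\|_{k+1,*}\big),\qquad \|fg\|\ls\|f\|_{H^1}\|g\|_2 .
\end{equation}
For $k\le m-1$,
\begin{equation}\label{int}
\|\nabla f\|_k^2\ls\|f\|_k\big(\|f\|_k+\|\nabla^2f\|_k\big),\qquad\|\nabla f\|_\infty^2\ls\|f\|_\infty\big(\|f\|_\infty+\|\nabla^2f\|_\infty\big),
\end{equation}
and, if $f=0$ on $\p\Omega$,
\begin{equation}\label{hardy}
\|f/\varphi\|_k\ls\|\nabla f\|_k,\quad\|f/\varphi\|_{k,\infty}\ls\|\nabla f\|_{k,\infty},\quad\|\nabla(f/\varphi)\|_k\ls\|(\nabla f,\nabla^2f)\|_k .
\end{equation}
\end{proposition}
\begin{proof}
In each term of Leibniz's rule, either $g$ receives at most $l$ derivatives or $f$ receives at most $k-1-l$. This is \eqref{leib}.

In the interior, \eqref{sob} follows from $H^2\subset L^\infty$. In a boundary chart $(y,z)\in\mathbb R^2\times\mathbb R_+$ it follows from $H^{3/2}(\mathbb R^2)\subset L^\infty$ and
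\[
\sup_z\|f\|_{H^{3/2}_y}^2\le2\|f\|_{L^2_zH^2_y}\|\p_zf\|_{L^2_zH^1_y},\qquad\|fg\|\le\|f\|_{L^\infty_zL^2_y}\|g\|_{L^2_zL^\infty_y}.
\]
For \eqref{int}, apply $\|\nabla g\|_{L^q}^2\ls\|g\|_{L^q}\|g\|_{W^{2,q}}$ ($q=2,\infty$) to $g=Z^\alpha f$ and absorb the first order terms. For \eqref{hardy}, note that $Z_j\varphi/\varphi$ is constant near $\p\Omega$. Then apply to $g=Z^\alpha f$ the Hardy inequalities $\|g/\varphi\|_{L^q}\ls\|\nabla g\|_{L^q}$ and $\|g/\varphi\|_{H^1}\ls\|g\|_{H^2}$.
\end{proof}

Since $Z_j$ is tangent to $\p\Omega$, its adjoint is $Z_j^*=-Z_j-\dv Z_j$, with no boundary term ($j\ge1$). For $f\in L^2$ and $w\in H^1$ we read $(Z_jf,w)$ as $(f,Z_j^*w)$. This agrees with the integral whenever $Z_jf\in L^2$.

\begin{lemma}[Green formula]\label{Lgreen}
Let $F$ be an $l\times3$ matrix field and $v$ an $\mathbb R^l$-valued field. Suppose that $\Lambda FN=0$ and $\Lambda v=v$ on $\p\Omega$ for a fixed symmetric matrix field $\Lambda\in C^{m+1}(\overline\Omega)$. Put $[f]_k=\|f\|_{k-1}+\|\nabla f\|_{k-1}$. Then for $|\alpha|\le k\le m$,
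\begin{multline}\label{green}
\big|(Z^\alpha\dv F,\psi Z^\alpha v)+(Z^\alpha F,\psi Z^\alpha\nabla v)\big|\\
\ls\|\psi\|_{W^{1,\infty}}\big(\|Z^\alpha F\|\|Z^\alpha v\|+[F]_k\|v\|_{k,*}+\|F\|_{k,*}[v]_k\big).
\end{multline}
\end{lemma}
\begin{proof}
Time derivatives preserve the boundary conditions, and for $Z^\alpha=\p_t^i$ we integrate by parts with no boundary term. So it suffices to treat a purely spatial word with $|\alpha|=k\ge1$. Up to commutators and the term containing $\nabla\psi$, which obey the stated bound, the left side is $|\int_{\p\Omega}\psi(Z^\alpha F)N\cdot Z^\alpha v|$. Split
\[
(Z^\alpha F)N\cdot Z^\alpha v=\Lambda(Z^\alpha F)N\cdot Z^\alpha v+(Z^\alpha F)N\cdot(I-\Lambda)Z^\alpha v .
\]
On $\p\Omega$ we have $Z^\alpha(\Lambda FN)=0$ and $Z^\alpha((I-\Lambda)v)=0$. So $\Lambda(Z^\alpha F)N$ and $(I-\Lambda)Z^\alpha v$ are there of order at most $k-1$, with $C^1$ coefficients. Every boundary term therefore has the form $\int_{\p\Omega}fZ_jg$, where one of $f,g$ is of order at most $k-1$ in $F$ and the other of order at most $k-1$ in $v$. Finally,
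\[
\Big|\int_{\p\Omega}fZ_jg\Big|=\Big|\int_\Omega\dv(NfZ_jg)\Big|\ls\|f\|_{H^1}\|g\|_{1,*}+\|f\|_{1,*}\|g\|_{H^1},
\]
because $(f,Z_j\p_Ng)=(Z_j^*f,\p_Ng)$. If the boundary integrals are read as $H^{-1/2}$--$H^{1/2}$ pairings, these identities extend by density to $F\in H^k$ and $v\in H^{k+1}$.
\end{proof}

\section{A priori Estimates}

Let $|f|_k^2=\sum_{j\le k}\|\p_t^jf\|_{H^{k-j}}^2$. We work in the class
\[
\cS_T=\big\{U:\ \p_t^jU\in C([0,T];H^{m-j})\text{ for }j\le m,\quad|\nabla(u,\theta)|_m\in L^2(0,T)\big\}.
\]
Let $\E(t)$ be $1$ plus the first line of \eqref{X}, and set
\begin{align*}
\D(t)={}&1+\|\nabla(\rho,\theta)\|_{m-1}+\|\nabla p\|_{2,\infty}+\|(\sqrt\ep\,\nabla u,\sqrt\ka\,\nabla\theta)\|_m+\|(\sqrt\ep\,\nabla^2u,\sqrt\ka\,\Delta\theta)\|_{m-1,*},\\
Y(T)={}&\sup_{[0,T]}\E+\|\D\|_{L^2(0,T)},\qquad M=1+\|U(0)\|_X .
\end{align*}

\begin{theorem}\label{Tap}
Let $m,\Omega,A,\ep,\ka$ be as in Theorem \ref{T1} and let $T\le1$. If $U\in\cS_T$ solves \eqref{NS}--\eqref{BC} and $(2C_0)^{-1}\le\rho,\theta\le2C_0$, then
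\begin{equation}\label{ap}
Y(T)+\sup_{[0,T]}\sqrt\ka\|\Delta\p_t^{m-2}\theta\|\le P_1\big(M+T^{1/4}P_2(Y(T))\big),
\end{equation}
with polynomials $P_1,P_2$ independent of $\ep$, $\ka$, $T$ and $U$.
\end{theorem}

We write $f\pe g$ for $f\le P(\E)g$. The symbol $O(g)$ denotes a number, or a function, whose modulus, or $L^2$ norm, is $\pe g$. A function of time is \emph{controlled} if its supremum on $[0,T]$ has a bound of the form \eqref{ap}, and \emph{$L^2$-controlled} if its $L^2(0,T)$ norm has one. Polynomials in controlled functions are controlled. By H\"older's inequality, any $f$ with $0\le f\pe\D^{1/2}$ is $L^2$-controlled, and
\begin{equation}\label{princ}
\tfrac{d}{dt}f^2+g^2\pe\D^{3/2},\quad |f(0)|\le P(M)\quad\Longrightarrow\quad f\text{ is controlled and }g\text{ is $L^2$-controlled}.
\end{equation}

The class $\cS_T$ is regular enough for all that follows. As $m\ge6$, derivatives of $U$ of order at most $4$ are continuous, so the pointwise arguments are classical. Top order terms are paired as in Lemma \ref{Lgreen} or, for pure time derivatives, through the weak formulation \cite[Ch.~3]{LM}. For Lipschitz $\psi$, the identity
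\[
2(D_tg,\psi g)=\frac d{dt}\int\psi|g|^2-\int(D_t\psi+\psi\delta)|g|^2
\]
holds whenever $g,D_tg\in L^2_{t,x}$, by Friedrichs' lemma.

\subsection{Consequences of the Equations}

Since $u\cdot N=0$ on $\p\Omega$, the material derivative is conormal:
\[
D_t=\p_t+\sum_{j=1}^4a_jZ_j,\qquad a=(u,\ u\cdot N/\varphi).
\]
We call $g$ \emph{good} if $\|g\|_{m-1}+\|g\|_{m-3,\infty}\pe1$, and denote any good quantity by $\G$. Fixed functions in $C^{m-1}(\overline\Omega)$ are good. Products of good quantities are good by \eqref{leib} with $l=1$. We denote by $\R$ any finite sum of terms $\G$ and $\G\nabla U$.

\begin{lemma}\label{Lgood}
For smooth $G$ one has $\|G(U)\|_m+\|G(U)\|_{m-2,\infty}\pe1$. The quantities $Z_jU$, $\delta$, $a$, $D_tU$ and $\sqrt\ep\,\nabla u$ are good. Moreover,
\begin{equation}\label{Rb}
\|\R\|_{m-1,*}+\|\R\|_{1,\infty}+\|u\cdot\nabla\R\|_{m-2}+\|D_t\R\|_\infty\pe1,\qquad\|\R\|_{m-1}\pe\D .
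\end{equation}
\end{lemma}
\begin{proof}
By \eqref{sob}, $\|U\|_{m-2,\infty}\ls\E$. The chain rule gives the claims for $G(U)$ and $Z_jU$. By \eqref{hardy} and \eqref{first},
\[
\|(\delta,a)\|_{m-1}\ls\E,\qquad\|a\|_{k,\infty}\ls\|\delta\|_{k,\infty}+\E\quad(k\le m-3).
\]
We show $\|\delta\|_{k,\infty}\pe1$ by induction on $k\le m-3$, the case $k\le1$ being part of $\E$. Differentiate $\rho\delta=-\p_t\rho-u\cdot\nabla_\tau\rho-(u\cdot N)\p_N\rho$. Only the terms $Z^\beta(u\cdot N)Z^\gamma\p_N\rho$ with $|\beta|+|\gamma|\le k$ need comment. If $|\gamma|\le1$, they are $\ls\E^2$. Otherwise they are $\ls\|a\|_{k-2,\infty}\|\varphi Z^\gamma\p_N\rho\|_\infty\ls\|a\|_{k-2,\infty}\|\rho\|_{k+1,\infty}$. Thus $\delta$, $a$ and $D_tU$ are good.

By \eqref{leib} with $l=1$, $Z^\alpha(\G\nabla U)=\G Z^\alpha\nabla U+O(1)$ for $|\alpha|\le m-1$. With $l=0$ we get $\|a_jZ_jg\|_{m-2}\pe\|g\|_{m-1,*}+\|g\|_{1,\infty}$. This proves \eqref{Rb}. Finally $\ep Lu=\rho D_tu+\nabla p=\R$, so $\ep\|\nabla^2u\|_{m-2}\pe1$ by \eqref{second}. Then $\ep\|\nabla u\|^2_{m-3,\infty}\pe1$ by \eqref{sob}.
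\end{proof}

By \eqref{first}, both
\[
[\nabla,D_t]U=\nabla u_j\,Z_jU+(N_j\nabla u_j)\p_NU\qquad\text{and}\qquad\omega\cdot\nabla u=\omega\cdot\nabla_\tau u+(N\cdot\omega)\p_Nu
\]
are of type $\R$. Taking gradients and the curl in \eqref{NS} therefore gives
\begin{align}
D_t\nabla\rho+\rho\nabla\delta&=\R,\label{er}\\
\rho D_t\nabla\theta+p\nabla\delta-\ka\nabla\Delta\theta&=\R+\ep\nabla Q,\label{et}\\
\rho D_t\omega-\mu\ep\Delta\omega&=\rho(\omega\cdot\nabla u-\delta\omega)-\nabla\rho\times D_tu=\R.\label{eo}
\end{align}

\begin{lemma}\label{Lalg}
One has
\begin{align}
\|\nabla\delta\|_\infty+\sqrt\ep\|\nabla\delta\|_{m-2}&\pe1,&\|\nabla\delta\|_{m-2}&\pe\D,\label{b1}\\
\|(\ep\nabla^2u,\ka\nabla^2\theta,\ep\nabla Q)\|_{1,\infty}&\pe1,&\|(\ep\nabla^2u,\ka\nabla^2\theta,\ep\nabla Q)\|_{m-1}&\pe\D,\label{b2}\\
\|(\ep\nabla^2\omega,\ka\nabla^3\theta)\|_\infty&\pe1,&\|(\ep\nabla^2\omega,\ka\nabla^3\theta)\|_{m-2}&\pe\D,\label{b3}\\
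\|(\sqrt\ep\,\nabla^2u,\sqrt\ka\,\nabla^2\theta)\|_\infty&\pe1,&\|(\sqrt\ep\,\nabla^2u,\sqrt\ka\,\nabla^2\theta,\ep\nabla Q)\|_{m-2}&\pe\D^{1/2},\label{b4}
\end{align}
and, for $|\alpha|\le m-1$,
\begin{equation}\label{b5}
\|[Z^\alpha,D_t]\R\|+\|[Z^\alpha,\rho D_t]\R\|\pe\D .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{er} and \eqref{Rb}, $\|\nabla\delta\|_\infty\pe1$ and $\|\nabla\delta\|_{m-2}\pe1+\|\nabla\rho\|_{m-1}$. This gives \eqref{b1}.

Since $\ep Q$ is good, \eqref{NS} shows that $\ep Lu$ and $\ka\Delta\theta$ are of type $\R$. For $g=(\ep u,\ka\theta)$, \eqref{second} gives $\|\nabla^2g\|_{m-2}\pe1$ and $\|\nabla^2g\|_{m-1}\pe\D$. Then $\|\nabla g\|_{2,\infty}\pe1$ by \eqref{sob}, and $\|\nabla^2g\|_{1,\infty}\pe1$ by \eqref{second} again. Next, $\ep\nabla Q$ is a sum of products $(\sqrt\ep\,\nabla u)(\sqrt\ep\,\nabla^2u)$. Hence $\|\ep\nabla Q\|_{1,\infty}\pe1$ and, by \eqref{leib} with $l=1$,
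\begin{equation}\label{bQ}
\|\ep\nabla Q\|_k\pe1+\ep\|\nabla^2u\|_k+\sqrt\ep\|\nabla^2u\|_{m-2},\qquad k\le m-1 .
\end{equation}
This proves \eqref{b2}.

Equations \eqref{eo} and \eqref{et} now show that $\ep\Delta\omega$ and $\ka\Delta\nabla\theta$ obey the bounds in \eqref{b3}. So \eqref{b3} follows from \eqref{second} and \eqref{b2}.

Apply \eqref{int} to $\omega$ and $\nabla\theta$, and use \eqref{b3}. This gives the bounds \eqref{b4} for $\sqrt\ep\,\nabla\omega$ and $\sqrt\ka\,\nabla^2\theta$. They pass to $\sqrt\ep\,\nabla^2u$ by \eqref{first} and \eqref{b1}, and to $\ep\nabla Q$ by \eqref{bQ}.

For \eqref{b5}, write $[Z^\alpha,D_t]\R=a_j[Z^\alpha,Z_j]\R+[Z^\alpha,a_j]Z_j\R$. The first term is $O(1)$ by \eqref{Rb}. The second is a sum of terms $Z^\beta a_j\,Z^\gamma Z_j\R$ with $|\beta|\ge1$. These are $O(1)$ if $|\beta|\le m-3$ or $|\beta|=m-1$. If $|\beta|=m-2$, then $|\gamma|\le1$, and \eqref{sob}, \eqref{hardy}, \eqref{first} give the bound
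\[
\|Z^\beta a\|_{H^1}\|\R\|_4\pe1+\|\nabla\delta\|_{m-2}\pe\D .
\]
Lastly, $\|[Z^\alpha,\rho]D_t\R\|\pe\|D_t\R\|_{m-2}+\|D_t\R\|_\infty\pe\D$ by \eqref{leib} with $l=0$.
\end{proof}

\subsection{Conormal Energy Estimates for $\rho$, $u$ and $\theta$}

Let $h=\nabla\theta-\nu\theta N$. By \eqref{BC}, $h\cdot N=0$ on $\p\Omega$. We write $f^\alpha=Z^\alpha f$.

\begin{lemma}\label{Lcon}
The norms $\|U\|_m$, $\|\nabla U\|_{m-2}$ and $\|U\|_{m-3,\infty}$ are controlled, and $\|(\sqrt\ep\,\nabla u,\sqrt\ka\,\nabla\theta)\|_m$ is $L^2$-controlled.
\end{lemma}
\begin{proof}
Let $|\alpha|\le m$. In each term of $\ep Z^\alpha Q$, one factor $\sqrt\ep\,\nabla u$ receives at most $m/2\le m-3$ derivatives, so $\ep Z^\alpha Q=O(\D)$. By \eqref{leib} with $k=m$ and $l=1$,
\begin{align*}
D_t\rho^\alpha+\rho\delta^\alpha&=O(\D),\\
\rho D_tu^\alpha+R\theta Z^\alpha\nabla\rho+R\rho Z^\alpha\nabla\theta-\ep Z^\alpha\dv\Sigma&=O(\D),\\
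\rho D_t\theta^\alpha+p\delta^\alpha-\ka Z^\alpha\Delta\theta&=O(\D).
\end{align*}
Test these equations with $R\theta\rho^\alpha/\rho$, $u^\alpha$ and $\theta^\alpha/\theta$, and add. We apply Lemma \ref{Lgreen} with $k=m$ to three groups of terms.

For the pressure terms take $v=u$, $\Lambda=\Pi$, and $(F,\psi)=(\rho I,R\theta)$ or $(\theta I,R\rho)$. They cancel the terms containing $\delta^\alpha$, up to $O(\D)$.

For the viscous term take $v=u$, $\Lambda=\Pi$, $\psi=1$ and $F=\ep(\Sigma-2\mu(Au)\otimes N)$. By \eqref{b2}, $\|F\|_m+[F]_m\pe\D$, and the terms containing $A$ contribute $O(\D)$. We have $\Sigma^\alpha:Z^\alpha\nabla u\gtrsim|Z^\alpha Su|^2$. With Korn's inequality $\|\nabla v\|\ls\|Sv\|+\|v\|$ for $v=u^\alpha$, we get
\[
-\ep(Z^\alpha\dv\Sigma,u^\alpha)=\ep(\Sigma^\alpha,Z^\alpha\nabla u)+O(\D)\ge c\ep\|Z^\alpha\nabla u\|^2+O(\D).
\]

For the heat term take $v=\theta$, $\Lambda=1$, $\psi=1/\theta$ and $F=\ka h$. By \eqref{int} and \eqref{b2}, $\sqrt\ka\|\nabla\theta\|_{m-1}\pe\D^{1/2}$. Hence
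\[
-\ka(Z^\alpha\Delta\theta,\theta^\alpha/\theta)\ge c\ka\|Z^\alpha\nabla\theta\|^2+O(\D^{3/2}).
\]

Altogether,
\[
\frac d{dt}\int\Big(\frac{R\theta}\rho|\rho^\alpha|^2+\rho|u^\alpha|^2+\frac\rho\theta|\theta^\alpha|^2\Big)+c\ep\|Z^\alpha\nabla u\|^2+c\ka\|Z^\alpha\nabla\theta\|^2\pe\D^{3/2},
\]
and \eqref{princ} applies. Next, $\|\nabla U\|_{m-2}$ is controlled because $\|\p_t\nabla U\|_{m-2}\pe\D$. Then $\|U\|_{m-3,\infty}$ is controlled by \eqref{sob}.
\end{proof}

\subsection{Normal Derivative Estimates}

We have $N\times\omega=2N_j\nabla u_j-2(Su)N$. On $\p\Omega$ we also have $\Pi(N_j\nabla u_j)=-\Pi(\nabla N)u$, because $u\cdot N=0$ there. So by \eqref{BC} the quantities
\[
\eta=N\times\omega+Bu,\qquad\zeta=\p_N\theta-\nu\theta,\qquad\text{where }B=2\Pi(A+\nabla N)\in C^m,
\]
vanish on $\p\Omega$. Both are of type $\R$. From \eqref{eo}, \eqref{et} and the normal component of the momentum equation we obtain
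\begin{align}
\rho D_t\eta-\mu\ep\Delta(N\times\omega)&=F_1:=\R-2\mu\ep\,\p_jN\times\p_j\omega,\label{eeta}\\
\rho D_t\zeta-R\theta D_t\p_N\rho-\ka\Delta\zeta&=F_2:=\R+\ep\p_NQ-2\ka\nabla N:\nabla^2\theta,\label{ezeta}\\
b\ep D_t\p_N\rho+\rho\,\p_Np&=F_3:=\G+\ep\R-\mu\ep\rho\,N\cdot\curl\omega.\label{edamp}
\end{align}
In the first equation we used that $D_t(Bu)$ is good. In the other two we eliminated $\p_N\delta$ by \eqref{er}. Note that $N\cdot\curl\omega\in\langle Z_x\omega\rangle$ by \eqref{first}. Hence Lemma \ref{Lalg} gives
\begin{equation}\label{Fb}
\|(F_1,F_2)\|_{1,\infty}\pe1,\quad\|F_1\|_{m-1}\pe\D,\quad\|F_2\|_{m-2}\pe\D^{1/2},\quad\|F_3\|_{m-1}\pe1+\sqrt\ep\,\D .
\end{equation}

\begin{lemma}\label{Leta}
The norm $\|\eta\|_{m-1}$ is controlled, and $\sqrt\ep\|\nabla\omega\|_{m-1}$ is $L^2$-controlled.
\end{lemma}
\begin{proof}
Apply $Z^\alpha$ with $|\alpha|\le m-1$ to \eqref{eeta} and test with $\eta^\alpha$. Use Lemma \ref{Lgreen} with $k=m-1$, $v=\eta$, $\Lambda=0$, $\psi=1$ and $F=\ep\nabla(N\times\omega)=\ep\nabla\eta-\ep\nabla(Bu)$. By \eqref{b2}--\eqref{b4}, its error is
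\[
\pe\D+\sqrt\ep\|\nabla\omega\|_{m-1,*}\cdot\sqrt\ep\|\nabla\eta\|_{m-2}\pe\D^{3/2}.
\]
The term containing $\nabla(Bu)$ is $O(\D)$. With \eqref{b5} and \eqref{Fb},
\[
\frac d{dt}\int\rho|\eta^\alpha|^2+2\mu\ep\|Z^\alpha\nabla\eta\|^2\pe\D^{3/2}.
\]
We conclude by \eqref{princ} and Lemma \ref{Lcon}, since \eqref{first} gives $\|\nabla\omega\|_{m-1}\ls\|\nabla\eta\|_{m-1}+\|\nabla u\|_m+\E$.
\end{proof}

\subsection{Conormal Estimates for $\dv u$, $\nabla\rho$ and $\nabla\theta$}

\begin{lemma}\label{Lac}
The norm $\|(\nabla\rho,\nabla\theta,\delta)\|_{m-1,*}$ is controlled, and $\|(\sqrt\ep\,\nabla^2u,\sqrt\ka\,\Delta\theta)\|_{m-1,*}$ is $L^2$-controlled.
\end{lemma}
\begin{proof}
Words of length at most $m-2$ are covered by Lemma \ref{Lcon} and \eqref{b4}. So let $Z^\alpha=Z_jZ^\beta$ with $j\ge1$ and $|\beta|=m-2$. Put
\[
r=Z^\alpha\nabla\rho,\qquad q=Z^\alpha\nabla\delta,\qquad w=\rho D_tu+w_0,\qquad w_0=\rho\,\big((u\cdot\nabla N)\cdot u\big)N .
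\]
On $\p\Omega$ we have $w\cdot N=\rho D_t(u\cdot N)=0$. By \eqref{leib} with $l=0$ and \eqref{b1}, $[Z^\alpha,G(U)]\nabla\delta=O(\D)$. So \eqref{er}, \eqref{et}, the momentum equation and Lemma \ref{Lalg} give
\begin{align}
D_tr+\rho q&=O(\D),\label{a1}\\
\rho D_th^\alpha+pq-\ka Z^\alpha\nabla\Delta\theta&=O(\D),\label{a2}\\
R\theta r+R\rho h^\alpha&=b\ep q-\mu\ep Z^\alpha\curl\omega-w^\alpha-e,\label{a3}
\end{align}
where $e=R[Z^\alpha,\theta]\nabla\rho+R[Z^\alpha,\rho]\nabla\theta+R\nu\rho Z^\alpha(\theta N)-w_0^\alpha$. Test \eqref{a1} with $R\theta r/\rho$ and \eqref{a2} with $h^\alpha/\theta$. The terms containing $q$ add up to $(R\theta r+R\rho h^\alpha,q)$, into which we substitute \eqref{a3}. Three terms need attention.

First, $\|e\|+\|Z_je\|\pe1$. Indeed, the commutators and their $Z_j$ derivatives consist of products $Z^\gamma U\,Z^{\gamma'}\nabla U$ with $|\gamma|+|\gamma'|\le m$, $|\gamma'|\le m-1$ and $Z^{\gamma'}\ne\p_t^{m-1}$. In each of them $|\gamma|\le m-2$ or $|\gamma'|\le1$. Thus $(e,q)=(Z_j^*e,Z^\beta\nabla\delta)=O(\D)$ by \eqref{b1}.

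Second, $w$ is good and $\nabla w=\rho D_t\nabla u+\R$. So $[w]_{m-1}\pe1$ and $\dv w=\rho D_t\delta+\R$. Lemma \ref{Lgreen} with $F=\delta I$, $v=w$, $\Lambda=\Pi$, together with \eqref{b1} and \eqref{b5}, yields
\[
-(w^\alpha,q)=(Z^\alpha\dv w,\delta^\alpha)+O(\D)=\frac12\frac d{dt}\int\rho|\delta^\alpha|^2+O(\D).
\]

Third, apply Lemma \ref{Lgreen} with $F=\ka\Delta\theta\,I$, $v=h$, $\Lambda=\Pi$ and $\psi=1/\theta$. By \eqref{b3} and \eqref{b4}, its error is $\pe\D+\sqrt\ka\|\Delta\theta\|_{m-1,*}\cdot\sqrt\ka\|\nabla h\|_{m-2}\pe\D^{3/2}$. Since $\dv h=\Delta\theta+\R$,
\[
-\ka(Z^\alpha\nabla\Delta\theta,h^\alpha/\theta)\ge c\ka\|Z^\alpha\Delta\theta\|^2+O(\D^{3/2}).
\]

Using Young's inequality for $\mu\ep(Z^\alpha\curl\omega,q)$, we arrive at
\[
\frac d{dt}\int\Big(\frac{R\theta}\rho|r|^2+\frac\rho\theta|h^\alpha|^2+\rho|\delta^\alpha|^2\Big)+b\ep\|q\|^2+c\ka\|Z^\alpha\Delta\theta\|^2\le C\ep\|\nabla\omega\|_{m-1}^2+P(\E)\D^{3/2}.
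\]
Integrate in time and use Lemma \ref{Leta}. The claim for $\nabla^2u$ follows from \eqref{first}, which gives $\|\nabla^2u\|_{m-1,*}\ls\|\nabla\delta\|_{m-1,*}+\|\nabla\omega\|_{m-1}+\|\nabla u\|_m$.
\end{proof}

The data give no uniform bound for $\p_t^{m-1}\nabla(\rho,\theta)$, so this derivative is treated separately.

\begin{lemma}\label{Ltime}
The norms $\sqrt\ep\|\nabla\rho\|_{m-1}$ and $\sqrt\ka\|\Delta\p_t^{m-2}\theta\|$ are controlled, and $\|\nabla(\rho,\theta)\|_{m-1}$ is $L^2$-controlled.
\end{lemma}
\begin{proof}
Let $\xi=\p_t^{m-1}\p_N\rho$ and $z=\p_t^{m-2}\zeta$. Apply $\p_t^{m-2}$ to \eqref{ezeta} and $\p_t^{m-1}$ to \eqref{edamp}. By \eqref{Rb}, \eqref{b5} and \eqref{Fb},
\[
\rho z_t-R\theta\xi-\ka\Delta z=O(\D^{1/2}),\qquad b\ep D_t\xi+R\rho\theta\xi+R\rho^2z_t=O(1+\sqrt\ep\,\D).
\]
Test with $z_t$ and $\theta\xi/\rho^2$. The cross terms cancel, and $z_t=0$ on $\p\Omega$. Since $\|(\xi,z_t)\|\pe\D$ and $\sqrt\ep\|\xi\|\pe1$,
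\[
\frac d{dt}\Big(\ka\|\nabla z\|^2+b\ep\int\frac\theta{\rho^2}\xi^2\Big)+c\|(\xi,z_t)\|^2\pe\D^{3/2}.
\]
By \eqref{second}, $\sqrt\ka\|\nabla z(0)\|\ls M$, so \eqref{princ} applies. Now use $\nabla\rho=\nabla_\tau\rho+N\p_N\rho$ and $\nabla\theta=\nabla_\tau\theta+N(\zeta+\nu\theta)$, with Lemmas \ref{Lcon} and \ref{Lac}.
\end{proof}

\subsection{$L^\infty$-Estimates}

Let $\pi=\p_Np$. Then $R\theta D_t\p_N\rho=D_t\pi-R\rho D_t\zeta+\R$, and \eqref{edamp}, \eqref{ezeta} become
\begin{align}
b\ep D_t\pi+p\pi&=R\theta F_3+b\ep R\rho D_t\zeta+\ep\R,\label{epi}\\
(1+R)\rho D_t\zeta-\ka\Delta\zeta&=D_t\pi+F_2+\R.\label{ez2}
\end{align}

\begin{lemma}\label{Lp}
The norms $\|\nabla p\|_{1,\infty}$ and $\sqrt\ep\|\nabla p\|_{2,\infty}$ are controlled, and $\|\nabla p\|_{2,\infty}$ is $L^2$-controlled.
\end{lemma}
\begin{proof}
Let $|\alpha|\le2$. Since $R\theta\nabla\rho=\nabla p-R\rho\nabla\theta$, equation \eqref{epi} gives $|b\ep D_t\pi^\alpha+p\pi^\alpha|\le K(t)$, where
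\[
K\pe1+\ep\|\nabla p\|_{2,\infty}+\ep\|\nabla u\|_{3,\infty}+\ep\|\nabla\theta\|_{3,\infty}\pe1+\ep\|\nabla\theta\|_{3,\infty}.
\]
Here, and only here, we use $\ep^2\ls\sqrt\ka$. By \eqref{sob} and \eqref{b4},
\[
\ep^2\|\nabla\theta\|_{3,\infty}^2\ls\|\nabla\theta\|_{5,*}\big(\|\nabla\theta\|_{5,*}+\sqrt\ka\|\nabla^2\theta\|_4\big)\pe\D^{1/2}.
\]
So $K$ is $L^2$-controlled. Particle paths stay in $\overline\Omega$, and $p\ge c>0$. Hence $\|\pi^\alpha\|_\infty\le y$, where $b\ep y'+cy=K$ and $y(0)=\|\pi^\alpha(0)\|_\infty$. Multiplying by $y$ gives
\[
b\ep\,y(t)^2+c\int_0^ty^2\le b\ep\,y(0)^2+c^{-1}\int_0^tK^2 .
\]
The tangential part $\|\nabla_\tau p\|_{2,\infty}$ is controlled by Lemma \ref{Lcon}. Finally, $\|\nabla p(t)\|_{1,\infty}\le P(M)+\int_0^t\D$.
\end{proof}

\begin{lemma}\label{Lmax}
The norms $\|\eta\|_{1,\infty}$ and $\|\zeta\|_{1,\infty}$ are controlled.
\end{lemma}
\begin{proof}
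By \eqref{eeta}, \eqref{ez2}, \eqref{Fb} and \eqref{b2}, both $f=\eta$ and $f=\zeta$ solve a problem
\[
\rho D_tf-\gamma\Delta f=F,\qquad f|_{\p\Omega}=0,\qquad\|f\|_{1,\infty}\pe1,\qquad\|F\|_{1,\infty}\pe\D,
\]
with $\gamma=\mu\ep$ or $\gamma=\ka/(1+R)$. The vector $W=(f,Z_0f,\dots,Z_4f)$ vanishes on $\p\Omega$. Since $D_t=\p_t+a_jZ_j$ with $a$ good, we have $|D_tf|+|[Z_j,\rho D_t]f|\pe1$. By \eqref{second} and the equation,
\[
\gamma|[Z_j,\Delta]f|\ls\gamma|\Delta f|+\gamma|\nabla W|\le|\rho D_tf-F|+\gamma|\nabla W|.
\]
Therefore $|\rho D_tW-\gamma\Delta W|\le P(\E)\D+C\gamma|\nabla W|$, and
\[
(\rho D_t-\gamma\Delta)\tfrac12|W|^2\le P(\E)\D|W|+C\gamma|W||\nabla W|-\gamma|\nabla W|^2\pe\D .
\]
The maximum principle gives $\|W(t)\|_\infty^2\le\|W(0)\|_\infty^2+\int_0^tP(\E)\D$.
\end{proof}

\subsection{Proof of Theorem \ref{Tap}}

Lemmas \ref{Lcon}--\ref{Lp} cover every term in \eqref{ap} except $\|\nabla U\|_{1,\infty}$ and $\|\nabla u\|_{m-1}$. Recall that $\|U\|_{3,\infty}$ and $\|(\eta,\zeta,\nabla p)\|_{1,\infty}$ are controlled. The relations
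\begin{gather*}
\nabla\theta=\nabla_\tau\theta+N(\zeta+\nu\theta),\qquad R\theta\nabla\rho=\nabla p-R\rho\nabla\theta,\\
\rho\delta=-\p_t\rho-u\cdot\nabla\rho,\qquad\nabla u\in\langle\delta,\eta,Z_xu,u\rangle
\end{gather*}
control the $\|\cdot\|_{1,\infty}$ norms of $\nabla\theta$, $\nabla\rho$, $\delta$ and $\nabla u$, in this order.

For $\|\nabla u\|_{m-1}$, the last relation and Lemmas \ref{Leta} and \ref{Lac} leave only $\|\p_t^{m-1}\delta\|$. The mass equation gives
\[
-\rho\,\p_t^{m-1}\delta=D_t\p_t^{m-1}\rho+[\p_t^{m-1},u]\cdot\nabla\rho+[\p_t^{m-1},\rho]\delta .
\]
By \eqref{hardy} and \eqref{leib}, the $L^2$ norm of the right side is at most a constant times
\[
(1+\|u\|_{W^{1,\infty}})\|\rho\|_m+\|U\|_{m-3,\infty}\|\nabla U\|_{m-2}+\|U\|_{m-1}\|\nabla U\|_{1,\infty},
\]
which is controlled. \qed

\section{Proof of Theorem \ref{T1}}

We first record the local theory for fixed $\ep$ and $\ka$. It is standard, but we need it in the class $\cS_T$, for a $C^{m+2}$ boundary, and with a continuation criterion.

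\begin{lemma}\label{Lloc}
Fix $\ep,\ka>0$. Regular data with $\inf\rho_0,\inf\theta_0>0$ give a unique solution that lies in $\cS_T$ for every $T$ less than a maximal time $T^*>0$. If $T^*<\infty$, then $Y(T)+\sup_{\Omega\times[0,T]}(\rho^{-1}+\theta^{-1})\to\infty$ as $T\uparrow T^*$.
\end{lemma}
\begin{proof}
With $v=(u,\theta)$, write the last two equations of \eqref{NS} as $\rho v_t+\cA v=f(U,\nabla U)$, where $\cA v=-(\ep Lu,\ka\Delta\theta)$. Under \eqref{BC}, $\cA$ is given by a symmetric form on $\{v\in H^1:u\cdot n=0\}$. By Korn's and the trace inequalities, this form is coercive modulo $L^2$. By \cite{ADN}, $\|v\|_{H^{k+2}}\ls\|\cA v\|_{H^k}+\|v\|$ for $0\le k\le m-1$.

Let $U_j=(\rho_j,v_j)$ be the initial time derivatives. We only use that, for $j<m$, $\rho_j\in H^{m-j}$ and $v_j\in H^{m+1-j}$ satisfies \eqref{BC}. By the elliptic estimate, a solution in $\cS_T$ has this property at every time.

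\emph{Existence.} Let $\mathcal B$ be the set of $\tilde U=(\tilde\rho,\tilde v)$ with
\[
\operatorname*{ess\,sup}_{[0,T]}|\tilde U|_m^2+\int_0^T|\nabla\tilde v|_m^2\le K,\qquad\p_t^j\tilde U(0)=U_j\quad(j<m).
\]
For large $K$ it contains $\sum_{j<m}\chi(t\sqrt{1-\Delta})\,t^jU_j/j!$, where the $U_j$ are extended to $\mathbb R^3$ and $\chi\in C_c^\infty$ equals $1$ near $0$. For small $T$, every $\tilde\rho$ is uniformly close to $\rho_0$. Given $\tilde U\in\mathcal B$, solve first $\tilde\rho v_t+\cA v=\tilde f:=f(\tilde U,\nabla\tilde U)$ with \eqref{BC}, and then $\rho_t+\dv(\rho u)=0$, both with data $U_0$. The first problem is solved by applying Lions' theorem \cite[Ch.~3]{LM} to the equation for $\p_t^mv$ and integrating $m$ times, using the compatibility conditions. The second is solved along characteristics. Elliptic regularity and the basic energy estimates give
\begin{align}
|\nabla v|_m&\ls\|\nabla\p_t^mv\|+|v|_m+|\tilde f-\tilde\rho v_t|_{m-1},\label{l1}\\
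\tfrac d{dt}\big(|v|_m^2-\|\p_t^mv\|^2\big)&\ls|v|_m\big(|v|_m+|\nabla v|_m\big),\label{l2}\\
\tfrac d{dt}|\rho|_m^2&\ls|\rho|_m\Big(\|\delta\|_\infty|\rho|_m+|\rho\delta|_m+\sum_{|\beta|\le m}\|[\p_{t,x}^\beta,u]\cdot\nabla\rho\|\Big),\label{l3}\\
\tfrac d{dt}\textstyle\int\tilde\rho|\p_t^mv|^2+c\|\nabla\p_t^mv\|^2&\le P(K)(1+|v|_m)(1+|v|_m+|\nabla\tilde v|_m).\label{l4}
\end{align}
In \eqref{l4} the pressure term has been integrated by parts. We have $|fg|_k\ls|f|_k|g|_k$ for $k\ge2$. So after integration in time, every term on the right carries a positive power of $T$, except $\|\nabla\p_t^mv\|$, which is bounded by \eqref{l4}. Hence $\tilde U\mapsto U$ maps $\mathcal B$ into $\mathcal B\cap\cS_T$ for large $K$ and small $T$. For two inputs, the $L^2$ estimate reads
\begin{multline}\label{l5}
\frac d{dt}\int\big(|\rho-\rho'|^2+\tilde\rho|v-v'|^2\big)+c\|\nabla(v-v')\|^2\\
\le C\big(\|U-U'\|^2+\|\tilde U-\tilde U'\|^2+\|\nabla(\tilde v-\tilde v')\|\|v-v'\|\big),
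\end{multline}
where $C$ depends on the functions only through their space-time Lipschitz norms. For small $T$ the map is thus a contraction for the norm $\sup\|U\|+\|\nabla v\|_{L^2_{t,x}}$, in which $\mathcal B$ is complete. The fixed point is the solution, and \eqref{l5} gives uniqueness.

\emph{Continuation.} Suppose that $T^*<\infty$ and the stated quantity stays bounded. Then $U$ is Lipschitz on $\Omega\times(0,T^*)$, and $\p_t^mv\in L^\infty L^2\cap L^2H^1$. Integrate \eqref{l2}, \eqref{l3} and the square of \eqref{l1} over $(0,t)$, with $\tilde U=U$ and $T^*/2\le t<T^*$. On the cylinders $\Omega\times(0,t)$, Moser's inequality
\[
\|\p^\beta f\,\p^\gamma g\|_{L^2}\ls\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k},\qquad|\beta|+|\gamma|\le k,
\]
holds with a uniform constant. It yields $|U(t)|_m^2+\int_0^t|\nabla v|_m^2\le C+C\int_0^t|U|_m^2$. By Gronwall's lemma and the linear theory, $U\in\cS_{T^*}$. Restarting from $T^*$ contradicts maximality.
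\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
First take regular data with $\|U_0\|_X\le M_0+1$ and $\frac2{3C_0}\le\rho_0,\theta_0\le\frac{3C_0}2$. Put $Y_0=P_1(M_0+3)$. Recall that $\|\p_tU\|_\infty\le C\E$, and choose $T_0\le1$ with
\[
T_0^{1/4}P_2(Y_0+1)\le1,\qquad CT_0(Y_0+1)<(6C_0)^{-1}.
\]
Suppose that $T\le T_0$, $Y(T)\le Y_0+1$ and $(2C_0)^{-1}\le\rho,\theta\le2C_0$ on $[0,T]$. Then Theorem \ref{Tap} gives $Y(T)\le Y_0$, and the pointwise bounds are strict. The function $Y$ is continuous, and $Y(0)\le Y_0$ by letting $T\to0$ in \eqref{ap}. So these bounds persist up to $\min\{T_0,T^*\}$, and $T^*>T_0$ by Lemma \ref{Lloc}. The terms of \eqref{main} and \eqref{extra} that do not occur in \eqref{ap} are bounded by Lemma \ref{Lalg}.

A general $U_0$ is a limit of such regular data. By \eqref{l5} with $\tilde U=U$ and $\tilde U'=U'$, the corresponding solutions form a Cauchy sequence in $C([0,T_0];L^2)$. They are bounded in $W^{1,\infty}_{t,x}$, and $(u,\theta)$ is bounded in $L^\infty W^{2,\infty}$ for fixed $\ep,\ka$. The limit therefore solves \eqref{NS}--\eqref{BC}, and it inherits all the bounds by weak lower semicontinuity. Uniqueness follows again from \eqref{l5}.
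\end{proof}

\section{Proof of Theorem \ref{T2}: Vanishing Dissipation Limit}

We use the energy method of \cite{XX,WXY,W}, shortened by \eqref{extra}. The solution $U$ is uniformly Lipschitz in $(t,x)$. For fixed $\ep,\ka$, both $\nabla^2\omega$ and $\nabla^3\theta$ are bounded by \eqref{b3}, which justifies the integrations by parts below. In this section $O(\cdot)$ involves only uniform constants. The difference $V=(\varrho,w,\vartheta)=U-\bar U$ vanishes at $t=0$ and solves
\begin{equation}\label{diff}
\begin{cases}
D_t\varrho+\rho\dv w=g_1,\\
\rho D_tw+R\theta\nabla\varrho+R\rho\nabla\vartheta=\ep Lu+g_2,\\
\rho D_t\vartheta+p\dv w=\ka\Delta\theta+\ep Q+g_3 .
\end{cases}
\end{equation}
Each $g_i$ is a sum of terms $G(U,\bar U)\,V\,\p_{t,x}\bar U$ with $G$ smooth. So $|g_i|\ls|V|$ and $\|g_i\|_{H^1}\ls\|V\|_{H^1}$.

\medskip\noindent\emph{The $L^2$ estimate.} Test \eqref{diff} with $(R\theta\varrho/\rho,\ w,\ \vartheta/\theta)$. Write $Lu=Lw+L\bar u$ and $\Delta\theta=\Delta\vartheta+\Delta\bar\theta$. Since $w\cdot n=0$ and $\nabla V$ is bounded, Korn's inequality gives
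\[
\frac d{dt}\int\Big(\frac{R\theta}\rho\varrho^2+\rho|w|^2+\frac\rho\theta\vartheta^2\Big)+c\ep\|w\|_{H^1}^2+c\ka\|\vartheta\|_{H^1}^2\ls\|V\|^2+\sigma^2+\int_{\p\Omega}\big(\ep|w|+\ka|\vartheta|\big).
\]
For any $s>0$, the trace inequality gives
\begin{equation}\label{tr}
\int_{\p\Omega}|f|\le C\|f\|^{1/2}\|f\|_{H^1}^{1/2}\le s\|f\|_{H^1}^2+C_s\|f\|^{2/3}.
\end{equation}
As $\sigma\|V\|^{2/3}\le\|V\|^2+\sigma^{3/2}$, Gronwall's lemma proves \eqref{rate} for $k=0$. The $L^\infty$ rate follows from $\|V\|_\infty\ls\|V\|^{2/5}\|V\|_{W^{1,\infty}}^{3/5}$.

\medskip\noindent\emph{The $H^1$ estimate.} Put $\Phi=\|V\|_{H^1}^2+\sigma^{1/2}$. By \eqref{tr}, the $L^2$ estimate, \eqref{diff} and \eqref{extra},
\[
\int_{\p\Omega}|V|+\|D_tV\|^2\ls\Phi,\qquad\|\nabla\dv w\|\ls1,\qquad\|(\ep\nabla^2u,\ka\nabla^2\theta)\|_\infty\ls\sigma^{1/2}.
\]
The curl $W=\curl w$ satisfies $\rho D_tW-\mu\ep\Delta\omega=O(\Phi^{1/2})$. Test with $W$. The boundary term $\ep\int_{\p\Omega}\p_n\omega\cdot W$ and the term $\ep(\nabla\curl\bar u,\nabla W)$ are $O(\sigma^{1/2})$. Hence
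\begin{equation}\label{h1}
\frac d{dt}\int\rho|W|^2+2\mu\ep\|\nabla W\|^2\ls\Phi .
\end{equation}
The gradients of the other two equations in \eqref{diff} are
\[
D_t\nabla\varrho+\rho\nabla\dv w=O(\Phi^{1/2}),\qquad\rho D_t\nabla\vartheta+p\nabla\dv w-\ka\nabla\Delta\theta=O(\Phi^{1/2}).
\]
Test them with $R\theta\nabla\varrho/\rho$ and $\nabla\vartheta/\theta$. By the second equation of \eqref{diff}, the terms containing $\nabla\dv w$ add up to
\[
(\ep Lu+g_2-\rho D_tw,\nabla\dv w)=\frac12\frac d{dt}\int\rho|\dv w|^2+O(\Phi).
\]
Here the part with $\ep Lu$ is $O(\sigma^{1/2})$. The rest has been integrated by parts. Its boundary term is $O(\int_{\p\Omega}|V|)$, since $D_tw\cdot n=-(u\cdot\nabla N)\cdot w$ on $\p\Omega$. In the heat term, the boundary integral $\ka\int_{\p\Omega}\Delta\theta\,\p_n\vartheta/\theta$ is $O(\sqrt\ka)$ by \eqref{extra}; this is where the rate improves. So
\[
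-\ka(\nabla\Delta\theta,\nabla\vartheta/\theta)=\ka\int|\Delta\vartheta|^2/\theta+O(\sigma^{1/2}),
\]
and we obtain
\begin{equation}\label{h2}
\frac d{dt}\int\Big(\frac{R\theta}\rho|\nabla\varrho|^2+\rho|\dv w|^2+\frac\rho\theta|\nabla\vartheta|^2\Big)+c\ka\|\Delta\vartheta\|^2\ls\Phi .
\end{equation}
Since $w\cdot n=0$, we have $\|w\|_{H^{j+1}}\ls\|(\curl w,\dv w)\|_{H^j}+\|w\|$ for $j=0,1$. Since $\p_n\vartheta=\nu\theta-\p_n\bar\theta$ is bounded in $H^{1/2}(\p\Omega)$, we also have $\|\vartheta\|_{H^2}\ls\|\Delta\vartheta\|+1$. Adding \eqref{h1} and \eqref{h2} and applying Gronwall's lemma proves \eqref{rate} for $k=1$. \qed

\end{document}
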